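\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Super-High-Frequency Oscillations in\\ Delayed Relay Systems of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A delay in a relay feedback loop is expected to make the switching frequency finite. For autonomous first-order equations this is a theorem of Shustin, Akian--Bliman and Nussbaum--Shustin: even if the initial function has infinitely many zeros, the zeros of a nonzero solution are isolated after a finite time. We settle the same question for equations of any order $n$ whose linear part has real characteristic roots and whose Lipschitz perturbation is weaker than the relay. Infinite frequency disappears in finite time for every autonomous equation of this class, and we bound the duration of the transient. With time-dependent forcing the answer depends on the parity of $n$. For even $n$ infinite frequency always disappears. For every odd $n$, including $n=1$, we construct a continuously differentiable periodic forcing and a periodic solution with infinitely many sign changes in each delay interval. We also show that Lipschitz continuity cannot be weakened to H\"older continuity in any order, and that the hypothesis on the roots cannot be dropped.
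\end{abstract}

\section{Introduction}

The subject of this paper is the set of zeros of solutions of the delayed relay equation
\begin{equation}\label{eq:main}
P(\partial)x(t)=\sigma\sign(x(t-\tau))+F\bigl(t,x(t),x'(t),\dots,x^{(n-1)}(t)\bigr),
\end{equation}
where $\partial=d/dt$, $P$ is a real monic polynomial of degree $n$, $\sigma=\pm1$, $\tau>0$ and $|F|<1$. Its best known special cases are the first-order equation
\begin{equation}\label{eq:first}
x'(t)=-\sign(x(t-\tau))+F(t,x(t))
\end{equation}
of Fridman, Fridman and Shustin \cite{FFS93,FFS02}, and the second-order equation
\begin{equation}\label{eq:second}
\gamma x''(t)=-x'(t)-\sign(x(t-\tau))+F(t,x(t)),\qquad \gamma>0,
\end{equation}
studied by the same authors in \cite{SFF03}.

Such equations model on--off controllers whose sensors or actuators respond late. They are tractable because the relay sees only the sign of the past. If there are finitely many zeros in a delay interval, then these zeros and the present state determine the future, and the dynamics reduces to finite-dimensional maps; see, for example, \cite{FFS02,SFF03,Sieber06,IRA24}. Hysteresis in the relay guarantees that the number of switchings is finite \cite{SKHB08}. Without hysteresis the initial function may have infinitely many zeros, and the reduction describes the long-time behaviour of all solutions only if these \emph{super-high-frequency oscillations} die out.

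For \eqref{eq:first}, Shustin \cite{Shustin95} proved under further restrictions on $F$ that they die out in finite time, and he estimated this time. The autonomous case was completed by Nussbaum and Shustin \cite{NS01} for locally Lipschitz $F$, and by Akian and Bliman \cite{AB00}, who need only a bound on $F$ and also estimate the time. In first order, each zero of $x(t-\tau)$ that survives one delay is a kind of mean of two neighbouring zeros of $x(t)$, and the problem can be treated with nonexpansive operators on sequences of lengths \cite{NS01}. For $n\ge2$ the positions of the zeros depend on the derivatives as well, and this two-point relation is lost. We know of no earlier result that excludes permanent infinite frequency for $n\geq2$, even for $x''(t)=-\sign(x(t-1))$, or that decides whether forcing can sustain it in \eqref{eq:first}.

Here we answer both questions. We compare a given solution with rapidly oscillating solutions whose switching times are prescribed, count the sign changes of the difference, and average the count over the phase and the period of the comparison solution. Counting intersections with shifted perfect splines by Rolle's theorem goes back to Kolmogorov \cite{Kolm39}; see also \cite{Korn91}. The use of sign changes as a Lyapunov function for delay equations is developed in \cite{MPS96}. The main new step is to show that the averaged count decreases by a definite amount in each delay interval, and that this amount exceeds the errors caused by $F$.

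Section~\ref{sec:zeros} states the main result, Theorem~\ref{thm:main}, and reduces it to a bound on the length of certain chains of functions. Section~\ref{sec:comp} constructs the comparison solutions; this is where the parity of $n$ enters. The bound on chains is proved in Section~\ref{sec:dis}. In Section~\ref{sec:pers} we show (in Theorem~\ref{thm:pers}) that forcing can sustain infinite frequency in every odd order, and we examine the remaining hypotheses. Three longer proofs are collected in Appendix~\ref{app}.

\section{Solutions and Their Zeros}\label{sec:zeros}

Write $X=(x,x',\dots,x^{(n-1)})$. We use the following hypotheses.
\begin{itemize}
\item[(H1)] $P(z)=(z-\lambda_1)\cdots(z-\lambda_n)$ with all $\lambda_i$ real.
\item[(H2)] For each bounded $B\subset\R^n$, the function $F$ is Lipschitz on $[0,\infty)\times B$, and the supremum of $|F|$ on this set is less than one.
\item[(H3)] Either $n$ is even, or $F(t,0)$ does not depend on $t$.
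\end{itemize}
Every autonomous equation satisfies (H3). Replacing $x(t)$ by $\tau^{-n}x(\tau t)$ preserves the hypotheses, so we take $\tau=1$.

A \emph{solution} is a continuous function $x$ on $[-1,\infty)$ such that $X$ is locally absolutely continuous on $[0,\infty)$ and $P(\partial)x=u+F(t,X)$ almost everywhere, where $|u|\le1$ and $u(t)=\sigma\sign(x(t-1))$ whenever $x(t-1)\neq0$. This includes the convention $\sign(0)=0$ as well as the set-valued sign. A \emph{nodal interval} of a function on an open interval is a connected component of the set where it is nonzero.

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H3)}. There is a constant $C$, depending only on $P$ and $F$, with the following property. Let $x$ be a solution of \eqref{eq:main}, let $t_0\ge0$ and $\delta,\mu\in(0,1]$, and suppose that the nodal intervals of $x$ in $(t_0-1,t_0)$ of length at least $\delta$ have total length at least $\mu$. Then the number of zeros of $x$ in $[t,t+1]$ is finite, and bounded independently of $t$, for
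\[
t\ge t_0+C\mu^{-C}\delta^{-2}.
\]
In particular, every solution other than $x\equiv0$ has only isolated zeros after a finite time.
\end{thm}

The function $\gamma x$ turns \eqref{eq:second} into an equation of the form \eqref{eq:main} with $P(z)=z(z+1/\gamma)$. This gives the following case.

\begin{cor}
If $F$ satisfies \textup{(H2)}, then every nonzero solution of \eqref{eq:second}, autonomous or not, has finite frequency after a finite time.
\end{cor}

As in first order, accumulation points of zeros can be traced backwards in time.

\begin{lem}\label{lem:acc}
If zeros of a solution accumulate at $t>0$, then $X(t)=0$, and zeros also accumulate at $t-1$.
\end{lem}

\begin{proof}
The first claim follows from Rolle's theorem. If zeros do not accumulate at $t-1$, then $u$ is a constant $\pm1$ on each side of $t$. There $x^{(n)}=\pm1+F(t,0)+o(1)$ has a strict sign. Since $X(t)=0$, Taylor's formula shows that $t$ is an isolated zero, a contradiction.
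\end{proof}

Cutting a solution at these points produces the following object.

\begin{defn}\label{def:chain}
Fix $0<p<1$ and $L>0$. A \emph{chain of length $K$} consists of $x_0\in C[0,1]$ and $x_1,\dots,x_K\in W^{n,\infty}(0,1)$ such that, for $1\le k\le K$,
\begin{equation}\label{eq:chain}
P(\partial)x_k=u_k+f_k,\qquad X_k(0)=X_k(1)=0.
\end{equation}
Here $|u_k|\le1$, $u_k=\sign(x_{k-1})$ wherever $x_{k-1}\ne0$, $|f_k|\le p$, and $f_k$ is $L$-Lipschitz. If $n$ is odd, we also require $|f_k(t)-b_k|\le L|X_k(t)|$ for some constants $b_k$.
\end{defn}

The nodal intervals of $x_k$ are always taken in $(0,1)$. By \eqref{eq:chain} and $|u_k+f_k|\le2$, the functions $X_k$ and $x_k^{(n)}$ are bounded in terms of $P$ alone.

\begin{thm}\label{thm:chain}
Assume \textup{(H1)}. If the nodal intervals of $x_0$ of length at least $\delta$ have total length at least $\mu>0$, then $K\le C\mu^{-C}\delta^{-2}$, where $C$ depends only on $P$, $p$ and $L$.
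\end{thm}

We prove this in Section~\ref{sec:length}. It implies the main theorem as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that zeros accumulate at $t_*+K$, where $t_*\in(t_0,t_0+1]$ and $K\ge1$. Put
\[
x_k(t)=\sigma^kx(t_*+k-1+t),\qquad 0\le t\le1,\quad 0\le k\le K,
\]
and let $f_k$ be $\sigma^k$ times the corresponding piece of $F(t,X(t))$. Lemma~\ref{lem:acc} gives \eqref{eq:chain}, so $X_k$ and $x_k^{(n)}$ are bounded in terms of $P$. By (H2) and (H3) we have a chain, with $p$ and $L$ depending only on $P$ and $F$.

If $t_*-1$ divides one of the given nodal intervals, keep only its longer part. Translate the intervals that lie to the left of $t_*-1$ by one unit to the right. On each translated interval $P(\partial)x$ has a strict sign, so $x$ has at most $n$ zeros there, by Rolle's theorem for the operators $\partial-\lambda_i=e^{\lambda_it}\partial e^{-\lambda_it}$. Hence $x_0$ satisfies the hypothesis of Theorem~\ref{thm:chain} with $\delta$ and $\mu$ divided by $2(n+1)$. This bounds $K$. Thus zeros do not accumulate in $[t_1,\infty)$, where $t_1=t_0+C\mu^{-C}\delta^{-2}$.

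Let $Z$ denote the number of zeros of $x$ in an interval. For $t\ge t_1+1$, the function $P(\partial)x$ has the sign of $\sigma x(t-1)$, so Rolle's theorem gives $Z[t_1+1,t]\le Z[t_1,t-1]+n$. Therefore $Z(t-1,t]\le Z[t_1,t_1+1)+n$.
\end{proof}

\section{Comparison Solutions}\label{sec:comp}

We construct oscillating solutions by prescribing the switchings, integrating, and then locating the zeros. This is a standard way to find periodic orbits of first-order relay equations \cite{FFS02,BKW05,BH25}. We first carry it out for constant forcing in any order, and then let the forcing vary.

\subsection{Periodic waves for constant forcing}

For $f\in(-1,1)$ put $D=D(f)=(1-f)/2$. On $\R/\Z$ let $W_0(s;f)$ equal $f+1$ for $|s|<D/2$ and $f-1$ elsewhere. This function has mean zero. Let $W_j$ be the primitive of $W_{j-1}$ with mean zero. In terms of the periodic Bernoulli functions $\bar B_j$,
\begin{equation}\label{eq:bern}
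W_j(s;f)=\frac{2}{(j+1)!}\Bigl(\bar B_{j+1}(s-D/2)-\bar B_{j+1}(s+D/2)\Bigr).
\end{equation}

\begin{lem}\label{lem:wave}
For $f,g\in(-1,1)$ there is a unique constant $W_*$ such that $w(s;f,g)=W_n(s;f)-W_*$ is positive on an open arc of length $D(g)$ and negative outside its closure. Both zeros of $w$ are simple. The constant $W_*$ and the centre $\Lambda(f,g)\in\R$ of the arc can be taken to be $C^1$ functions of $(f,g)$. If $n$ is even, then $\Lambda$ is constant.
\end{lem}

\begin{proof}
Suppose that $W_{j-1}$ is positive on one open arc and negative on the complementary open arc, as $W_0$ is. Then $W_j$ is strictly monotone on both arcs, and since its mean is zero it has the same sign property. So $W_n$ has one increasing and one decreasing arc, with nonzero derivative inside each. This gives $W_*$ and the simplicity of the zeros.

The centre solves $W_n(\Lambda+D(g)/2;f)=W_n(\Lambda-D(g)/2;f)$. Near these two points $W_n$ is $C^1$ in $(s;f)$ by \eqref{eq:bern}, and its slopes there have opposite signs. Thus the implicit function theorem applies. For even $n$ the function $W_n$ is even, so $\Lambda\in\frac12\Z$ by uniqueness, and $\Lambda$ is constant by continuity.
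\end{proof}

For $f,g\in[-p,p]$ the functions $w,w',\dots,w^{(n-1)}$ are Lipschitz in $(s,f,g)$. The last of them is a triangular wave, with maximum $a^+>0$ at $s=D/2$ and minimum $-a^-<0$ at $s=-D/2$. The numbers $a^\pm$ are $C^1$ functions of $(f,g)$. With $D^+=D$ and $D^-=1-D$ they satisfy
\begin{equation}\label{eq:a}
a^++a^-=(1+f)D^+=(1-f)D^-.
\end{equation}

\subsection{Modulated waves}

Fix a chain. In this subsection and in Section~\ref{sec:dis}, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $P$, $p$ and $L$. We use a small parameter $T\in(0,T_0]$, the period of the comparison solution.

For $k\ge1$ we regard \eqref{eq:chain} as an equation on the circle $\R/2\Z$. To do so, extend $f_k$ evenly, and set $x_k=0$ and $u_k=-f_k$ on $(1,2)$. The bound $|u_k|\le1$ is preserved.

A \emph{phase} is a Lipschitz function $\phi$ on $\R$ with $\phi'=1/T+O(1)$ and $\phi(t+2)=\phi(t)+N$ for some integer $N$. Put
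\[
\alpha=\phi+D(f_k)/2,\qquad \beta=\phi-D(f_k)/2.
\]
For $\theta\in\R/\Z$, the \emph{pattern} $(\phi,f_k,\theta)$ consists of the \emph{rises}, where $\alpha\in\theta+\Z$, and the \emph{falls}, where $\beta\in\theta+\Z$. They alternate, and divide the circle into $2N$ closed \emph{cells}. A positive cell runs from a rise to a fall, and a negative cell from a fall to a rise. Their lengths are $TD^\pm+O(T^2)$. The mean over $\theta$ of the number of rises in a measurable set is the integral of $\alpha'$ over that set, and likewise for falls and $\beta'$.

\begin{prop}\label{prop:comp}
Let $1\le k<K$. For each phase $\phi$ and each $\theta$ there is a $2$-periodic solution of $P(\partial)\tilde x=\tilde u+f_k$ with the following properties. The function $\tilde u$ takes the values $\pm1$. It switches up once within $O(T^2)$ of each rise of $(\phi,f_k,\theta)$, down once within $O(T^2)$ of each fall, and nowhere else. Moreover,
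\begin{equation}\label{eq:comp}
\tilde x^{(i)}(t)=T^{n-i}\Bigl(w^{(i)}\bigl(\phi(t)-\theta;f_k(t),f_{k+1}(t)\bigr)+O(T)\Bigr),\qquad 0\le i<n.
\end{equation}
\end{prop}

The proof is given in Appendix~\ref{app:comp}. By \eqref{eq:comp}, the zeros of $\tilde x$ are close to a pattern for $f_{k+1}$ with phase $\phi-\Lambda(f_k,f_{k+1})$. For even $n$ this differs from $\phi$ by a constant. For odd $n$ the shift depends on $t$, and could build up from one delay interval to the next. The next lemma uses (H3) to prevent this.

\begin{lem}\label{lem:phase}
There are phases $\phi_1,\dots,\phi_K$ and $\psi_2,\dots,\psi_K$ such that, for $1\le k<K$:
\begin{itemize}
\item[\textup{(a)}] $\psi_{k+1}=\phi_k-\Lambda(f_k,f_{k+1})+O(T)$;
\item[\textup{(b)}] $\psi_{k+1}(1)-\psi_{k+1}(0)=\phi_k(1)-\phi_k(0)$;
\item[\textup{(c)}] $\psi_{k+1}'\ge\phi_{k+1}'$ at almost every point of $[0,1]$ within distance $2T$ of a zero of $x_k$.
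\end{itemize}
\end{lem}

\begin{proof}
On $[1,2]$ we let $\phi_k$ be affine, with a slope $1/T+O(1)$ that makes $N$ an integer, and we put $\psi_{k+1}=\phi_k-\Lambda(f_k,f_{k+1})$. It remains to treat $[0,1]$. For even $n$ take $\phi_k=t/T$ and $\psi_{k+1}=t/T-\Lambda$.

For odd $n$, divide $[0,1]$ into $\lfloor 1/(4nT)\rfloor$ equal blocks. Call a block \emph{$k$-dense} if at least $n$ zeros of $x_k$ in $[0,1]$ lie within distance $2T$ of it. On such a block $X_k=O(T)$ by Rolle's theorem, so $|f_k-b_k|\le C_1T$ for some constant $C_1$. Obtain $\bar f_k$ by moving $f_k$ towards $b_k$ by the amount $\min(C_1T,|f_k-b_k|)$. Then $\bar\Lambda_k=\Lambda(\bar f_k,\bar f_{k+1})$ is within $O(T)$ of $\Lambda(f_k,f_{k+1})$, and both equal $\Lambda(b_k,b_{k+1})$ at $t=0$ and $t=1$. Furthermore $|\bar\Lambda_k'|\le C_2$ for some constant $C_2$, and $\bar\Lambda_k$ is constant on blocks that are both $k$-dense and $(k+1)$-dense.

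Let $\phi_k(0)=0$, with $\phi_k'=1/T$ on $k$-dense blocks and $\phi_k'=1/T-C_2$ on the others. Then $\zeta=\phi_k-\bar\Lambda_k-\phi_{k+1}$ has $\zeta'=O(1)$, and $\zeta'\ge0$ on each $k$-dense block. In any other block, the points farther than $2T$ from the zeros of $x_k$ form a set of measure at least $4T$. On such a block replace $\zeta$ by the function with the same end values whose derivative is constant on that set and zero off it. This changes $\zeta$ by $O(T)$ and keeps $\zeta'=O(1)$. Now $\psi_{k+1}=\phi_{k+1}+\zeta$ satisfies (a)--(c).
\end{proof}

\section{Disappearance of Infinite Frequency}\label{sec:dis}

We now assume (H1). In Section~\ref{sec:count} we define a quantity $V_k$ that measures the number of oscillations visible at scale $T$. In Section~\ref{sec:avg} we show that its integral over $T$ decreases with $k$, and in Section~\ref{sec:length} we deduce Theorem~\ref{thm:chain}.

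\subsection{Counting sign changes}\label{sec:count}

For $1\le k<K$ put
\[
y_k=(\partial-\lambda_1)\cdots(\partial-\lambda_{n-1})x_k,\qquad
h_k=\begin{cases}y_k/a^+,&y_k\ge0,\\ y_k/a^-,&y_k<0,\end{cases}
\]
where $a^\pm=a^\pm(f_k(t),f_{k+1}(t))$, and $y_k=x_k$ if $n=1$. Both functions have Lipschitz constant $O(1)$ and vanish on $[1,2]$. Since $y_k'=\lambda_ny_k+u_k+f_k$, on a nodal interval of $x_{k-1}$ of sign $\pm$ we have
\begin{equation}\label{eq:mono}
\pm h_k'\ge c\quad\text{almost everywhere on }\{|h_k|\le c\}.
\end{equation}
If $[t,t']$ is a subinterval of length $O(T)$ on which $h_k=O(T)$, then \eqref{eq:a} gives
\begin{equation}\label{eq:slope}
y_k(t')-y_k(t)=\pm(a^++a^-)\frac{t'-t}{D^\pm}+O(T^2).
\end{equation}
The coefficients may be evaluated at any point within $O(T)$ of $t$.

We introduce a margin $\kappa T^2$. The constant $\kappa$ is chosen large enough for Lemmas~\ref{lem:mean} and~\ref{lem:rolle}, and $T_0$ is chosen small afterwards; in particular $\kappa T_0\le1$. The error terms that $\kappa$ must dominate do not depend on $\kappa$. Put
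\[
T_+=T+\kappa T^2,\qquad U_k^\pm=\{t:\pm h_k(t)>T_+\}.
\]
A \emph{passage} of sign $\pm$ is a closed interval on which $h_k$ runs monotonically from $\mp T_+$ to $\pm T_+$, and whose $\kappa T^2$-neighbourhood lies in a nodal interval of $x_{k-1}$ of sign $\pm$. By \eqref{eq:mono}, passages are disjoint from each other and from $U_k^\pm$.

For the pattern $(\phi,f_k,\theta)$, let $Q_k(\phi,\theta)$ be the total number of falls in $U_k^+$, rises in $U_k^-$, and cells contained in a passage of their own sign. Define
\[
V_k(\phi)=\phi(1)-\phi(0)-\int_0^1Q_k(\phi,\theta)\,d\theta .
\]

\begin{lem}\label{lem:mean}
We have $V_k(\phi_k)=T^{-1}\bigl|\{t\in[0,1]:|h_k(t)|\le T_+\}\bigr|+O(1)$. If $k\ge2$, then $V_k(\phi_k)\le V_k(\psi_k)$.
\end{lem}

\begin{proof}
By \eqref{eq:mono} and \eqref{eq:slope}, a passage $[t,t']$ has length $T_+D^\pm+O(T^2)$. The mean number of cells of its own sign that it contains is the positive part of $\beta(t')-\alpha(t)$ or of $\alpha(t')-\beta(t)-1$, according to the sign. These expressions equal $\kappa TD^\pm+O(T)$, so they are positive for large $\kappa$. There are $O(1/T)$ passages, and together they contribute $O(1)$. The rest of the mean of $Q_k$ is $\int_{U_k^+}\beta'+\int_{U_k^-}\alpha'$. This proves the first claim.

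The same formulas show that $V_k(\phi)$ is $\int_Y\phi'$ plus a term independent of $\phi$, where $Y$ is the set of points of $[0,1]$ that lie neither in $U_k^\pm$ nor in a passage. Suppose that $|h_k(t)|\le T_+$ and that $x_{k-1}$ has no zero in $[t-2T,t+2T]$. Then \eqref{eq:mono} and \eqref{eq:slope} show that $t$ lies in a passage. So every point of $Y$ is within $2T$ of a zero of $x_{k-1}$, and Lemma~\ref{lem:phase}(c) gives the second claim.
\end{proof}

The \emph{core} of a cell is the closed interval obtained by removing a length $\kappa T^2$ from each end. A cell of $(\psi_{k+1},f_{k+1},\theta)$ is \emph{filled} if its core lies in a nodal interval of $x_k$ of the same sign.

\begin{lem}\label{lem:rolle}
For every $\theta$, the pattern $(\psi_{k+1},f_{k+1},\theta)$ has at least $Q_k(\phi_k,\theta)$ pairwise disjoint filled cells.
\end{lem}

\begin{proof}
Take $\tilde x$ from Proposition~\ref{prop:comp} with $\phi=\phi_k$. Let $\tilde y=(\partial-\lambda_1)\cdots(\partial-\lambda_{n-1})\tilde x$ and $v=y_k-\tilde y$. Write $S(\cdot)$ for the number of sign changes around the circle. Each nodal interval of a $C^1$ function $q$ that has a zero contains a point where $(\partial-\lambda_i)q$ has the sign of $q$. Hence
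\begin{equation}\label{eq:rolle}
S(x_k-\tilde x)\le S(v).
\end{equation}

\emph{Upper bound for $S(v)$.} We have $(\partial-\lambda_n)v=u_k-\tilde u$ and $|u_k|\le1$. So $e^{-\lambda_nt}v$ is nonincreasing where $\tilde u=1$ and nondecreasing where $\tilde u=-1$. Call an upward switching of $\tilde u$ \emph{exceptional} if $v<0$ there, and a downward switching exceptional if $v\ge0$ there. By monotonicity, no two consecutive switchings are exceptional. Between consecutive switchings the indicator of $\{v\ge0\}$ changes once if neither is exceptional, and is constant otherwise. If $M$ switchings are exceptional, then
\begin{equation}\label{eq:upper}
S(v)\le2N-2M.
\end{equation}

\emph{Lower bound for $M$.} By \eqref{eq:comp}, $\tilde y=Ta^++O(T^2)$ at downward switchings and $\tilde y=-Ta^-+O(T^2)$ at upward ones. For large $\kappa$, each fall in $U_k^+$ and each rise in $U_k^-$ therefore gives an exceptional switching. If a cell lies in a passage of its own sign, then $u_k=\tilde u$ between the two corresponding switchings. Thus $e^{-\lambda_nt}v$ is constant there, and one of the two is exceptional. These cells are disjoint from each other and from $U_k^\pm$. Hence $M\ge Q_k(\phi_k,\theta)$.

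\emph{Lower bound for $S(x_k-\tilde x)$.} Consider the $2N$ cells of $(\psi_{k+1},f_{k+1},\theta)$. The zeros of $w$ are simple, so \eqref{eq:comp} and Lemma~\ref{lem:phase}(a) show, for large $\kappa$, that $\tilde x$ has the strict sign of each cell on its core. The core of an unfilled cell therefore contains a point where $x_k-\tilde x$ has the sign opposite to that of the cell. The cells inside $(1,2)$ are unfilled. Let $m_1,m_2,\dots$ be the lengths of the maximal runs of filled cells. Deleting these runs from the alternating cyclic sequence of signs gives
\[
S(x_k-\tilde x)\ge2N-2\sum_i\lceil m_i/2\rceil .
\]
With \eqref{eq:rolle} and \eqref{eq:upper} this yields $\sum_i\lceil m_i/2\rceil\ge M$. Now take every second cell of each run.
\end{proof}

\subsection{Averaging over the period}\label{sec:avg}

Let $1\le k\le K-2$, and write $h=h_{k+1}$ and $U^\pm=U_{k+1}^\pm$. In the pattern $(\psi_{k+1},f_{k+1},\theta)$, call a fall in $U^+$ or a rise in $U^-$ \emph{free} if it is not an endpoint of a filled cell. Let $G_k(T)$ be the mean over $\theta$ of the number of free points.

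\begin{prop}\label{prop:loss}
There is a function $E_k(T)\ge0$ such that
\[
V_{k+1}(\phi_{k+1})\le V_k(\phi_k)-G_k(T)+E_k(T),\qquad \int_0^{T_0}E_k(T)\frac{dT}{T^2}\le C.
\]
\end{prop}

\begin{proof}
Consider a positive filled cell $[r,s]$ with core in the nodal interval $I$; negative cells are treated in the same way. Suppose that $r\notin U^-$ and $s\notin U^+$, that is, $h(r)\ge-T_+$ and $h(s)\le T_+$. Then $h=O(T)$ on the cell, and \eqref{eq:slope} applied to the core gives $y_{k+1}(s)-y_{k+1}(r)=T(a^++a^-)+O(T^2)$. This forces
\[
h(r)=-T+O(T^2),\qquad h(s)=T+O(T^2).
\]
If $[r-C_3T^2,s+C_3T^2]\subset I$, where $C_3$ is a large enough constant, then the cell lies in a positive passage by \eqref{eq:mono}. Otherwise some endpoint $z$ of $I$ is within $O(T^2)$ of $r$ or $s$, and
\begin{equation}\label{eq:marg}
\bigl||h(z)|-T\bigr|\le CT^2,\qquad T\le C|I|.
\end{equation}
In this last case we call the cell \emph{marginal}.

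Thus each filled cell that is not marginal is counted by $Q_{k+1}(\psi_{k+1},\theta)$, either itself or through one of its endpoints. Disjoint cells give different items, and none of these items is a free point. Let $E_k(T)$ be the mean number of marginal cells. Lemma~\ref{lem:rolle} gives
\[
\int_0^1Q_{k+1}(\psi_{k+1},\theta)\,d\theta\ge\int_0^1Q_k(\phi_k,\theta)\,d\theta+G_k(T)-E_k(T).
\]
The first assertion now follows from Lemma~\ref{lem:phase}(b) and Lemma~\ref{lem:mean}.

For a fixed endpoint $z$ of a nodal interval $I$, the mean number of rises and falls within $O(T^2)$ of $z$ is $O(T)$. The values of $T$ that satisfy \eqref{eq:marg} are comparable to $|h(z)|$, and form a set of measure $O(h(z)^2)$. So the pair $(I,z)$ contributes nothing to the integral of $E_k(T)/T^2$ if this set is empty, and $O(|h(z)|)=O(|I|)$ otherwise. Finally, $\sum|I|\le1$.
\end{proof}

The error in each step is therefore bounded. The gain, on the other hand, is large whenever $h$ climbs from zero through many scales.

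\begin{prop}\label{prop:gain}
For every $H>0$ there is $R>1$, depending only on $H$, $P$, $p$ and $L$, such that
\[
\int_\eps^{T_0}G_k(T)\frac{dT}{T^2}\ge H\qquad\text{whenever}\quad 0<\eps\le T_0/R\quad\text{and}\quad\|h_{k+1}\|_\infty\ge R\eps.
\]
\end{prop}

The proof is given in Appendix~\ref{app:gain}.

\subsection{The length of a chain}\label{sec:length}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $H$ exceed the constant in Proposition~\ref{prop:loss} by one, and fix the corresponding $R$. For $0<\eps\le T_0/R$ define
\[
\Phi_k(\eps)=\int_\eps^{T_0}V_k(\phi_k)\frac{dT}{T^2},\qquad
A_k(\eps)=\int_{\{|h_k|>\eps\}}\Bigl(1-\frac{\eps^2}{h_k(t)^2}\Bigr)dt\in[0,1].
\]
By the two propositions, $\Phi_{k+1}\le\Phi_k+C$ always, and $\Phi_{k+1}\le\Phi_k-1$ if $\|h_{k+1}\|_\infty\ge R\eps$. Since $T^{-3}dT=(1+O(T))T_+^{-3}dT_+$, Lemma~\ref{lem:mean} and Fubini's theorem give $2\eps^2\Phi_k(\eps)=1-A_k(\eps)+O(\eps)$. Consequently, if $1\le k<l<K$ and $\|h_j\|_\infty\ge R\eps$ for all $j$ with $k<j<l$, then
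\begin{equation}\label{eq:A}
A_l(\eps)\ge A_k(\eps)+2\eps^2(l-k)-C_4\eps ,
\end{equation}
with a constant $C_4$ independent of $k$ and $l$.

Put $\eps_i=2^{-i}c_0\mu\delta$ with $c_0$ small. By \eqref{eq:mono}, the set $\{|h_1|\le2\eps_0\}$ meets each nodal interval of $x_0$ in a set of measure $O(\eps_0)$, which is at most $\delta/2$. Hence $A_1(\eps_0)\ge3\mu/8$. We may also assume that $2C_4\eps_0\le\mu/8$.

Let $k_0=1$. Given $k_i$, stop if $k_i+\lceil\eps_i^{-2}\rceil\ge K$. Otherwise \eqref{eq:A} and $A_l\le1$ show that there is a first index $k_{i+1}>k_i$ with $\|h_{k_{i+1}}\|_\infty<R\eps_i$, and that $k_{i+1}\le k_i+\lceil\eps_i^{-2}\rceil$. For $\eps_i<|h|<R\eps_i$ we have
\[
1-\frac{\eps_{i+1}^2}{h^2}\ge\rho\Bigl(1-\frac{\eps_i^2}{h^2}\Bigr),\qquad \rho=1+\frac{3}{4R^2}.
\]
Using \eqref{eq:A} again, we find
\[
A_{k_{i+1}}(\eps_{i+1})\ge\rho A_{k_{i+1}}(\eps_i)\ge\rho\bigl(A_{k_i}(\eps_i)-C_4\eps_i\bigr).
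\]
By induction, $1\ge A_{k_i}(\eps_i)\ge\rho^i\bigl(3\mu/8-C_4\sum_{j<i}\eps_j\bigr)\ge\rho^i\mu/4$. So the procedure stops at some $i\le\log(4/\mu)/\log\rho$, and
\[
K\le1+\sum_{j\le i}\lceil\eps_j^{-2}\rceil\le C\mu^{-C}\delta^{-2}.\qedhere
\]
\end{proof}

\section{Persistence of Infinite Frequency}\label{sec:pers}

For odd $n$, the dependence of $\Lambda$ on the forcing is a real obstruction: a forcing that varies along the delay interval can hold infinitely many zeros in a periodic motion.

\begin{thm}\label{thm:pers}
In each of the following cases there is a periodic function $f$ with $\max|f|<1$ such that
\begin{equation}\label{eq:forced}
x^{(n)}(t)=-\sign(x(t-1))+f(t)
\end{equation}
has a periodic solution with countably many zeros that changes sign infinitely often in every neighbourhood of every integer:
\begin{itemize}
\item[\textup{(a)}] $n$ is odd, and $f$ is continuously differentiable;
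\item[\textup{(b)}] $n$ is arbitrary, and $f$ is H\"older continuous with any prescribed exponent $\gamma<1$.
\end{itemize}
\end{thm}

The construction is given in Appendix~\ref{app:pers}. Together with Theorem~\ref{thm:main}, part (a) gives a dichotomy.

\begin{cor}
All nonzero solutions of \eqref{eq:forced} eventually have finite frequency, for every Lipschitz $f$ with $\sup|f|<1$, if and only if $n$ is even.
\end{cor}

Part (b) shows that the regularity in (H2) is needed. Hypothesis (H1) cannot be dropped either. With $\sign(0)=0$ and $\tau>2\pi$, the equation $x''+x=-\sign(x(t-\tau))$ has the solution
\[
x(k\tau+t)=\begin{cases}(-1)^k(1-\cos t),&0\le t\le2\pi,\\0,&2\pi\le t\le\tau,\end{cases}\qquad k\in\Z,
\]
which is nonzero but vanishes on an interval in every period.

Finally, the power of $\delta$ in Theorem~\ref{thm:main} cannot be improved in general. This follows from the first-order averaging relation mentioned in the introduction. Choose an increasing sequence $(z_j^K)_{j\in\Z}$ with limits $0$ and $1$ and with one gap of length $1/2$, and put $z_j^{k-1}=(z_j^k+z_{j+1}^k)/2$. Let $x_k$ consist of tents of slope $\pm1$ and alternating sign over the gaps of $z^k$. With suitable overall signs, $x_k'=-\sign(x_{k-1})$. So $x_0,\dots,x_K$ join to a solution of $x'=-\sign(x(t-1))$ whose zeros accumulate at time $K$. The function $x_0$ has distinct nodal intervals of lengths at least $2^{-K-1}\binom Kj$, $0\le j\le K$. Taking those with $|j-K/2|\le\sqrt K$, we see that the hypothesis of the theorem holds at $t_0=0$ with $\mu=3/8$ and $\delta=c/\sqrt K$.

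\section{Summary}

We have shown that super-high-frequency oscillations of \eqref{eq:main} are transient in every order when the characteristic roots are real and the perturbation is autonomous, Lipschitz and weaker than the relay. The same holds with arbitrary Lipschitz time dependence in even order, but not in odd order. The difference comes from a symmetry: after an even number of integrations, the phase shift between a square wave and its response does not depend on the widths of the pulses. In the cases covered by Theorem~\ref{thm:main}, every nonzero solution is eventually described by its present state and a bounded number of switching times.

We have not determined for which delays the conclusion survives when $P$ has non-real roots, or whether the time bound can be made independent of $\mu$. It would also be of interest to know which analytic forcings sustain infinite frequency in odd order.

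\appendix
\section{Remaining Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:comp}}\label{app:comp}

Divide the circle into blocks with lengths between $(n+2)T$ and $2(n+2)T$. At each endpoint of a block, prescribe $\tilde x,\dots,\tilde x^{(n-1)}$ by \eqref{eq:comp} without its error term. It suffices to solve the resulting boundary value problem on each block $[t_0,t_1]$.

Put $t=t_0+Ts$ and $\tilde x=T^n\xi$, so that $0\le s\le s_1$ with $n+2\le s_1\le2(n+2)$. The equation becomes
\[
(\partial_s-T\lambda_1)\cdots(\partial_s-T\lambda_n)\xi=\tilde u+f_k .
\]
First let $\tilde u$ be the sign of the cells of $(\phi,f_k,\theta)$, and solve from the prescribed initial data. Compare $\xi$ with
\[
\xi_0(s)=w\bigl(\phi(t_0)-\theta+s;f_k(t_0),f_{k+1}(t_0)\bigr),
\]
which has the same initial data. On the block, $\phi(t)=\phi(t_0)+s+O(T)$, and $f_k$ and $f_{k+1}$ vary by $O(T)$. So $\tilde u+f_k$ differs from $\xi_0^{(n)}$ by $O(T)$ in $L^1(0,s_1)$, and $\xi-\xi_0=O(T)$ in $C^{n-1}$. Since $w,\dots,w^{(n-1)}$ are Lipschitz, \eqref{eq:comp} holds on the block, and $\xi$ misses the terminal data by $O(T)$.

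To remove this error, choose $n$ switchings $r_1<\dots<r_n$ in $[1,s_1-1]$ and move them by $d_1,\dots,d_n$. The terminal data are smooth functions of $d$ with bounded second derivatives. Their Jacobian at $d=0$ has the entries
\[
\pm2\,\frac{(s_1-r_j)^{n-1-i}}{(n-1-i)!}+O(T),\qquad 0\le i<n,\quad 1\le j\le n,
\]
with the sign depending only on $j$. Up to scaling and the $O(T)$ term, this is a Vandermonde matrix with nodes separated by at least $c$, so its inverse is bounded. By the inverse function theorem, the terminal data are attained with $d=O(T)$. This moves the switchings by $O(T^2)$ in the variable $t$, and preserves \eqref{eq:comp}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:gain}}\label{app:gain}

Let $B>4\kappa$ be a large number. No constant below depends on $B$ or $R$, and $R$ will be large in terms of $B$. For $0<v\le R\eps$ let $t(v)$ be the first time in $[0,1]$ at which $|h|=v$. This time increases with $v$. Among the numbers $\eta=2^j\eps$ with $j\ge1$ and $2\eta\le\sqrt R\,\eps$, there is one for which
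\[
d:=t(2\eta)-t(\eta)\le\frac{C}{\log R}.
\]
Also $\eta\le T_0/\sqrt R$. Consider the pairs $(v,T)$ with
\begin{equation}\label{eq:pairs}
\eta\le v\le2\eta,\qquad v-2B\eta^2\le T\le v-B\eta^2 .
\end{equation}
For large $R$ they satisfy $\eps\le\eta/2\le T\le2\eta\le T_0$ and $v>T_+$.

Suppose that $h(t(v))=v$, so that $t(v)\in U^+$; the case $h(t(v))=-v$ is symmetric, with rises in place of falls. Suppose also that, for some $\theta$ and some $T$ as in \eqref{eq:pairs}, the point $t(v)$ is a fall that is not free. Then one of the adjacent cells is filled. Let $I$ be the nodal interval containing its core, and let $z$ be the left endpoint of $I$. We claim that
\begin{equation}\label{eq:bad}
|h(z)|=v+O(B\eta^2).
\end{equation}

\emph{Case 1: the negative cell starting at $t(v)$ is filled.} Here $z\le t(v)+\kappa T^2$. If $z<t(v)$, then $h$ decreases just before $t(v)$ by \eqref{eq:mono}, contrary to the definition of $t(v)$. So $z=t(v)+O(\eta^2)$, which gives \eqref{eq:bad}.

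\emph{Case 2: the positive cell ending at $t(v)$ is filled.} Let $r$ be the left end of its core. By \eqref{eq:slope},
\[
y_{k+1}(r)=va^+-T(a^++a^-)+O(\eta^2)=-va^-+O(B\eta^2),
\]
so $h(r)=-v+O(B\eta^2)$. On $[z,r]$ we have $|h|\le v$, and $h$ increases by \eqref{eq:mono}. Hence $-v\le h(z)\le h(r)$, which again gives \eqref{eq:bad}.

In both cases $I$ has length at least $c\eta$ and comes within $O(\eta)$ of $[t(\eta),t(2\eta)]$. There are only $O(1+d/\eta)$ such nodal intervals. The values of $v$ that satisfy \eqref{eq:bad} for one of them form a set of measure $O(B\eta(\eta+d))$, which is less than $\eta/2$ for large $R$. Let $\mathcal V$ be the complement of this set in $[\eta,2\eta]$.

For given $T$, let $\mathcal V_T$ be the set of $v\in\mathcal V$ that satisfy \eqref{eq:pairs}. The set $t(\mathcal V_T)$ lies in $U^+\cup U^-$, and every fall in $t(\mathcal V_T)\cap U^+$ and every rise in $t(\mathcal V_T)\cap U^-$ is free. Since the Lipschitz function $|h|$ maps $t(\mathcal V_T)$ onto $\mathcal V_T$, we have $|t(\mathcal V_T)|\ge c|\mathcal V_T|$. Since $\alpha',\beta'\ge c/\eta$, it follows that $G_k(T)\ge c|\mathcal V_T|/\eta$. By Fubini's theorem,
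\[
\int_\eps^{T_0}G_k(T)\frac{dT}{T^2}\ge\frac{c}{\eta^3}\,B\eta^2\,|\mathcal V|\ge\frac{cB}{2}.
\]
Choose $B\ge2H/c$, and then choose $R$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:pers}}\label{app:pers}

We prescribe all the zeros and then solve for the forcing. We use the following facts about B-splines \cite[Chapter IX]{deBoor}. For a strictly increasing sequence of nodes $(z_i)_{i\in\Z}$, let $M_i$ be the B-spline with nodes $z_i,\dots,z_{i+n}$ and integral one. Then $\int M_i\,q^{(n)}$ is $n!$ times the divided difference of $q$ at these nodes. On $(z_i,z_{i+1})$ only $M_{i-n+1},\dots,M_i$ are nonzero, and there they form a basis of the polynomials of degree less than $n$.

\medskip\noindent\textbf{Step 1: the phase shift.}
For $b\in(-1,1)$ and $D=D(b)$, the wave $w(\cdot\,;b,-b)$ is negative on an arc of length $D$ with centre $\nu(b)=\Lambda(b,-b)+\frac12$. By \eqref{eq:bern}, $W_n(\nu-D/2;b)-W_n(\nu+D/2;b)$ is a nonzero constant multiple of
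\[
\Gamma(D,\nu)=\bar B_{n+1}(\nu+D)-2\bar B_{n+1}(\nu)+\bar B_{n+1}(\nu-D).
\]
Hence $\Gamma=0$ and $\partial_\nu\Gamma\ne0$ at $(D(b),\nu(b))$.

Let $n$ be odd. Then $W_n(\frac12-s;0)=W_n(s;0)$, so $\nu(0)\equiv\pm\frac14\pmod1$. If $\nu(b)$ were constant, then integrating $\Gamma=0$ over $D\in(0,1)$ would give $\bar B_{n+1}(\pm\frac14)=0$. But the Fourier series of $\bar B_{n+1}$ shows that this number is a nonzero multiple of $\sum_{j\ge1}(-1)^jj^{-n-1}\neq0$. So in case (a) we can fix $b$ such that $\nu=\nu(b)$ is rational and $\nu'(b)\ne0$. Then $\partial_D\Gamma(D(b),\nu)\neq0$. In case (b) we take $b=0$ and $\nu=\nu(0)\in\frac14\Z$.

\medskip\noindent\textbf{Step 2: self-similar patterns.}
Our local model has switchings in geometric progression, as in Fuller's chattering solutions \cite{Fuller}. Put $e_\omega(s)=(e^{\omega s}-1)/\omega$, with $e_0(s)=s$. Let $u_{\omega,D}$ equal $1$ between $e_\omega(j-D/2)$ and $e_\omega(j+D/2)$ for $j\in\Z$, and $-1$ elsewhere. Take the nodes
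\[
\zeta_{2j}=e_\omega(\nu+j-D/2),\qquad\zeta_{2j+1}=e_\omega(\nu+j+D/2),
\]
and let $J_i(\omega,D)=\int M_i\,u_{\omega,D}$ for $i=0,1$. These are divided differences of combinations of truncated $n$th powers, so they are $C^1$ near $(0,D(b))$. (For $n=1$ we use that the nodes differ from the switchings at that point.)

For $\omega=0$, the number $J_i+1-2D$ is $n!$ times the divided difference of $W_n(\cdot\,;1-2D)$ at $\zeta_i,\dots,\zeta_{i+n}$. At the nodes this function alternates between two values, whose difference is proportional to $\Gamma(D,\nu)$. The divided difference of the data $(-1)^l$ at $\zeta_l$, $i\le l\le i+n$, has the strict sign $(-1)^{i+n}$. Thus $J_0=J_1=-b$ at $(0,D(b))$, and $J_0(0,D)-J_1(0,D)$ is $\Gamma(D,\nu)$ times a smooth nonvanishing function of $D$.

In case (a), the implicit function theorem gives $C^1$ functions $\hat D(\omega)$ and $\hat f(\omega)$ near zero, with $\hat D(0)=D(b)$ and $\hat f(0)=b$, such that
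\begin{equation}\label{eq:J}
J_i(\omega,\hat D(\omega))+\hat f(\omega)=0,\qquad i=0,1.
\end{equation}
In case (b) we put $\hat D\equiv\frac12$ and $\hat f\equiv0$, so that \eqref{eq:J} holds up to $O(|\omega|)$.

\medskip\noindent\textbf{Step 3: the zeros.}
Let $r(t)=t(1-t)$ and $\ell(t)=\eta\,r(t)^m$, where $\eta>0$ is small and $m\ge3$; in case (b) we also require $m(1-\gamma)\ge1$. The constants below do not depend on $\eta$. Let $z:\R\to(0,1)$ be the increasing bijection with $z'=\ell(z)$ and $z(0)=\frac12$. Put $\omega(s)=z''(s)/z'(s)=\ell'(z(s))$. With $r$ and $\ell$ evaluated at $z(s)$,
\[
\omega=O(\eta r^{m-1}),\qquad\omega'=\ell\ell''=O(\eta r\ell).
\]
Both $r$ and $\ell$ change by a bounded factor when $s$ changes by a bounded amount. Hence, for bounded $s'$,
\begin{equation}\label{eq:local}
\frac{z(s+s')-z(s)}{z'(s)}=e_{\omega(s)}(s')+O(\eta r\ell).
\end{equation}
For $\theta\in\R/\Z$, define $u^\theta$ on $(0,1)$ to be $1$ between the two points $z\bigl(s\pm\hat D(\omega(s))/2\bigr)$ for each $s\in\theta+\Z$, and $-1$ elsewhere. Fix $\theta$. From now on the nodes $z_i$ are the switchings of $u^{\theta+\nu}$. Put
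\[
f_*(t)=\hat f(\ell'(t)),\qquad d_i=\int M_i\,(u^\theta+f_*).
\]
Such integrals are invariant under affine changes of variable. After the rescaling in \eqref{eq:local}, they are Lipschitz functions of the nodes and switchings. So \eqref{eq:J} and \eqref{eq:local} give
\begin{equation}\label{eq:d}
d_i=O(\eta r\ell)\ \text{ in case (a)},\qquad d_i=O(\eta r^{m-1})\ \text{ in case (b)},
\end{equation}
with $r$ and $\ell$ evaluated at $z_i$.

\medskip\noindent\textbf{Step 4: the forcing.}
Choose $\chi_i\in C_c^\infty(z_i,z_{i+1})$, a rescaled fixed bump function times a polynomial of degree less than $n$, such that $\int\chi_iM_j$ is $1$ for $j=i$ and $0$ otherwise. The gaps between nodes near $z_i$ are all comparable to $\ell$. By scaling and compactness, $\chi_i=O(1)$ and $\chi_i'=O(1/\ell)$. Put
\[
f^\theta=f_*-\sum_id_i\chi_i .
\]
Then $\int M_j(u^\theta+f^\theta)=0$ for every $j$. Let $x^\theta$ be the $n$-fold primitive of $u^\theta+f^\theta$ that vanishes at $z_1,\dots,z_n$. All its divided differences at $n+1$ consecutive nodes are zero, so it vanishes at every node.

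Fix $s\in\theta+\Z$, rescale $t$ as in \eqref{eq:local}, and divide $x^\theta$ by $z'(s)^n$. On a bounded interval containing more than $n$ nodes, the $n$th derivative of the result is within $O(\eta)$ of $W_0(\cdot\,;b)$ in $L^1$, and the nodes are within $O(\eta)$ of the zeros of $w(\cdot\,;b,-b)$. By Lagrange interpolation, the rescaled function is within $O(\eta)$ of $w(\cdot\,;b,-b)$ in $C^{n-1}$. For $n=1$ it is also $C^1$-close near the zeros, since these stay away from the switchings. The zeros of $w$ are simple. So for small $\eta$ the nodes are the only zeros of $x^\theta$, and
\[
-\sign(x^\theta)=u^{\theta+\nu}\ \text{ almost everywhere},\qquad (x^\theta)^{(i)}=O(\ell^{\,n-i}),\quad 0\le i<n.
\]
In particular $x^\theta,\dots,(x^\theta)^{(n-1)}$ tend to zero at both ends of $(0,1)$.

Now set $x(k+t)=x^{k\nu}(t)$ and $f(k+t)=f^{k\nu}(t)$ for $k\in\Z$ and $0<t<1$, with $x(k)=0$ and $f(k)=b$. Then $x$ solves \eqref{eq:forced} and has the required zeros. Both functions are periodic because $\nu$ is rational, and $f=b+O(\eta)$, so $\max|f|<1$.

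In case (a), \eqref{eq:d} gives $d_i\chi_i'=O(\eta r)$, and also $f_*'=O(|\ell''|)=O(\eta r)$. Thus $f\to b$ and $f'\to0$ at the integers, and $f$ is continuously differentiable. In case (b), $f_*=0$, and the $\gamma$-H\"older seminorm of $d_i\chi_i$ is $O(|d_i|\ell^{-\gamma})=O(r^{m-1-m\gamma})=O(1)$. These functions have disjoint supports, so $f$ is $\gamma$-H\"older continuous.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{FFS93} Fridman, L.M., Fridman, E.M., Shustin, E.I.: Steady-state regimes in an autonomous system with a discontinuity and delay. Differ. Equ. \textbf{29}, 1161--1166 (1993)

\bibitem{FFS02} Fridman, L., Fridman, E., Shustin, E.: Steady modes and sliding modes in relay control systems with delay. In: Sliding Mode Control in Engineering, pp. 263--293. Marcel Dekker, New York (2002)

\bibitem{SFF03} Shustin, E., Fridman, E., Fridman, L.: Oscillations in a second-order discontinuous system with delay. Discrete Contin. Dyn. Syst. \textbf{9}, 339--358 (2003)

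\bibitem{Sieber06} Sieber, J.: Dynamics of delayed relay systems. Nonlinearity \textbf{19}, 2489--2527 (2006)

\bibitem{IRA24} Illing, L., Ryan, P., Amann, A.: Dynamics of a time-delayed relay system. Phys. Rev. E \textbf{109}, 014223 (2024)

\bibitem{SKHB08} Sieber, J., Kowalczyk, P., Hogan, S.J., di Bernardo, M.: Dynamics of symmetric dynamical systems with delayed switching. arXiv:0804.0408 (2008)

\bibitem{Shustin95} Shustin, E.: Super-high-frequency oscillations in a discontinuous dynamic system with time delay. Israel J. Math. \textbf{90}, 199--219 (1995)

\bibitem{NS01} Nussbaum, R.D., Shustin, E.: Nonexpansive periodic operators in $l_1$ with application to superhigh-frequency oscillations in a discontinuous dynamical system with time delay. J. Dyn. Differ. Equ. \textbf{13}, 381--424 (2001)

\bibitem{AB00} Akian, M., Bliman, P.-A.: On super-high frequencies in discontinuous 1st-order delay-differential equations. J. Differ. Equ. \textbf{162}, 326--358 (2000)

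\bibitem{Kolm39} Kolmogorov, A.N.: On inequalities between upper bounds of consecutive derivatives of an arbitrary function on an infinite interval (in Russian). Uchen. Zap. Moskov. Gos. Univ. \textbf{30}, 3--16 (1939)

\bibitem{Korn91} Korneichuk, N.: Exact Constants in Approximation Theory. Cambridge University Press, Cambridge (1991)

\bibitem{MPS96} Mallet-Paret, J., Sell, G.R.: Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions. J. Differ. Equ. \textbf{125}, 385--440 (1996)

\bibitem{BKW05} Barton, D.A.W., Krauskopf, B., Wilson, R.E.: Explicit periodic solutions in a model of a relay controller with delay and forcing. Nonlinearity \textbf{18}, 2637--2656 (2005)

\bibitem{BH25} Bolduc-St-Aubin, S., Humphries, A.R.: Seasonal forcing dominated dynamics of a piecewise smooth Ghil-Zaliapin-Thompson ENSO model. arXiv:2510.27084 (2025)

\bibitem{deBoor} de Boor, C.: A Practical Guide to Splines, revised edn. Springer, New York (2001)

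\bibitem{Fuller} Fuller, A.T.: Relay control systems optimized for various performance criteria. In: Proceedings of the First IFAC World Congress (Moscow, 1960), vol. 1, pp. 510--519. Butterworths, London (1961)

\end{thebibliography}
\end{document}
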